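\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[Order-preserving shuffles of subtrees]{Order-preserving shuffles of
subtrees and the generalized Jacobian conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subtree shuffling conjecture is a dimension-free form of the Jacobian
conjecture. It is false for $d$-ary trees with $d\geq 3$, and open for
$d=2$. We prove that its analogue for shuffles that preserve the
left-to-right order of subtrees is true for every $d$. It follows that if
$H$ is a homogeneous noncommutative polynomial map of degree $d$ and
$(JH)^p=0$, then the inverse of $y-H(y)$ has degree less than
$2p^{(p-1)(d-1)}$, in any number of variables. We do not decide the original
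conjecture for $d=2$, but we show that a degree bound for commuting
variables would have to be at least $p^{p/2-o(p)}$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and Definitions}
Let $d\geq 2$. In this paper, a {\em tree} is a rooted plane tree in which
every vertex has either $d$ children or none. A {\em $d$-ary algebra} is a
module $A$ over a commutative ring $K$, together with a $d$-linear map
$\mu:A^d\rightarrow A$. A tree $S$ with $n$ leaves defines an operation
$S(a_1,\ldots,a_n)$ on $A$: write the $a_i$ on the leaves from left to right,
and apply $\mu$ at every internal vertex. Set
\[w_n(a_1,\ldots,a_n)=\sum_S S(a_1,\ldots,a_n),\]
where $S$ ranges over all trees with $n$ leaves. For instance, if $d=2$, then
$w_3(a,b,c)=(ab)c+a(bc)$. The formal inverse of the map
$y\mapsto y-\mu(y,\ldots,y)$ is $\sum_n w_n(x,\ldots,x)$; see \cite{bcw}.

Suppose for the moment that $K$ is a field of characteristic zero and that
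$\mu$ is symmetric. Then $A$ is {\em $p$-Engel} if the $p$th power of the
operator $b\mapsto\mu(a,\ldots,a,b)$ is zero for all $a$. For
$H(y)=\mu(y,\ldots,y)$, this says that the Jacobian matrix satisfies
$(JH)^p=0$. The {\em generalized Jacobian conjecture} \cite{bbry} asserts
that in a $p$-Engel algebra of any dimension, $w_n(x,\ldots,x)$ vanishes
identically for all large $n$. In other words, it asks for a bound on the
degree of the inverse that depends on $d$ and $p$ only.

Building on work of Singer \cite{singer}, the authors of \cite{bisi} stated
this as a problem about trees. Take a downward path of length $p$ in a tree,
and permute the $p(d-1)$ subtrees hanging off that path in all possible ways.
The resulting set of trees is a {\em shuffle class}. The {\em subtree
shuffling conjecture} says that for large $n$, the constant function $1$ on
trees with $n$ leaves is a linear combination of indicator functions of
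shuffle classes.

We will study the version of this problem in which variables do not commute.
There the subtrees have to stay in order, and it is the path that moves.

\begin{definition}
A {\em spine of type $(i,j)$} is a tree with $i+j+1$ leaves in which every
internal vertex is an ancestor of the $(i+1)$st leaf. Let
\[E_{i,j}(a_1,\ldots,a_i;z;b_1,\ldots,b_j)=
\sum_S S(a_1,\ldots,a_i,z,b_1,\ldots,b_j),\]
where $S$ ranges over all spines of type $(i,j)$. A $d$-ary algebra is
{\em ordered $p$-Engel} if $E_{i,j}=0$ whenever $i+j=p(d-1)$.
\end{definition}

\begin{example}
If $d=2$, then
\[E_{2,1}(a_1,a_2;z;b)=a_1(a_2(zb))+a_1((a_2z)b)+(a_1(a_2z))b.\]
\end{example}

Following Dotsenko \cite{dotsenko}, we call $A$ {\em weakly nilpotent} if the
multilinear operation $w_n$ is zero for all large $n$. Is every ordered
$p$-Engel algebra weakly nilpotent?

\subsection{Earlier Results}
For each $d\geq 3$, the subtree shuffling conjecture implies the Jacobian
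conjecture \cite{bisi}. So it is false by Alp\"oge's counterexample of July
2026; see \cite{gao}. For $d=2$, Wang \cite{wang} proved that the inverse is
a polynomial in every finite dimension, but the dimension-free statement is
open \cite{piontkovski}. Singer \cite{singer} proved it for $p=3$, and some
further classes of algebras are treated in \cite[Section 8]{pz}. Piontkovski
\cite{piontkovski} proved the converse implication. Repeated squaring shows
that a bound for $d=2$ is at least $2^{p-1}$, and we know of no earlier lower
bound that is more than exponential in $p$.

For free associative algebras of finite rank over a field, the Jacobian
conjecture is a theorem of Dicks and Lewin \cite{dl} and Schofield
\cite{schofield}. Analytic approaches were given by Pascoe \cite{pascoe} and
Augat \cite{augat}. These works do not provide a degree bound that is
independent of the rank. Dotsenko \cite{dotsenko} proposed weak nilpotence as
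the noncommutative counterpart of the conclusion of the generalized Jacobian
conjecture. We have not seen the corresponding form of the conjecture itself
stated in print.

\subsection{The Outline of the Paper}
We first cut trees along a path, and use this to show that weakly nilpotent
algebras are ordered Engel. Then we prove our main result, which is the
opposite implication, with an explicit bound and over any commutative ring.
We translate that result into a theorem on shuffles and a theorem on free
associative algebras.

Finally, we return to commuting variables and $d=2$. We neither prove nor
refute the conjecture in that case. What we show is that no bound of the form
$C^p$ can hold.

\section{Cutting Trees Along a Path}
A {\em word} is a finite sequence $u=a_1\cdots a_n$ of elements of $A$. We
write $|u|=n$ and $w(u)=w_n(a_1,\ldots,a_n)$, and we set $w(u)=0$ if $u$ is
empty. For $r\geq 1$, let
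\[W_r(u)=\sum_{u=u_1\cdots u_r}w(u_1)\otimes\cdots\otimes w(u_r).\]
This is the sum of the values on $u$ of all ordered forests of $r$ trees.
Let $W_0(u)$ be $1$ if $u$ is empty, and $0$ otherwise. Multilinear maps will
be applied to such tensors in the usual way. Note that
\begin{equation}\label{concat}
\sum_{u=u'u''}W_i(u')\otimes W_j(u'')=W_{i+j}(u).
\end{equation}

Consider a tree whose leaves carry the word $uzv$, where $z$ is a single
letter. The internal vertices above $z$, together with their children, form a
spine. The subtrees to the left of the path to $z$ form a forest on $u$, and
those to the right form a forest on $v$. Conversely, a spine of type $(i,j)$,
a forest of $i$ trees on $u$, and a forest of $j$ trees on $v$ determine
exactly one tree. This bijection proves that
\begin{equation}\label{cut}
w(uzv)=\sum_{i,j\geq 0}E_{i,j}\bigl(W_i(u);z;W_j(v)\bigr).
\end{equation}

The easy half of the equivalence now follows. It is the ordered analogue of
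the main result of \cite{piontkovski}.

\begin{proposition}\label{easy}
Every weakly nilpotent algebra is ordered $p$-Engel for some $p$.
\end{proposition}

\begin{proof}
Given a word $u$, choose some disjoint blocks of $d$ consecutive letters, and
replace each block by its image under $\mu$. Let $\Psi(u)$ be the formal sum
of the resulting words over all choices, a choice of $s$ blocks having sign
$(-1)^s$. Call an internal vertex {\em low} if all its children are leaves.
Then $W_r(\Psi(u))$ is a sum over forests of $r$ trees on $u$ in which some
low vertices are marked, and each mark contributes a factor $-1$. The
contributions of a forest cancel unless it has no internal vertices. So
$W_r(\Psi(u))$ is the tensor product of the letters of $u$ if $r=|u|$, and it
is zero otherwise.

Therefore, if $|u|=i$ and $|v|=j$, then (\ref{cut}) gives
\[E_{i,j}(u;z;v)=w\bigl(\Psi(u)\,z\,\Psi(v)\bigr).\]
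All words on the right-hand side are longer than $(i+j)/d$, so that side is
zero if $i+j$ is large.
\end{proof}

For the other half, we need two consequences of the ordered Engel identities.
Let $A_0=A$, and let $A_{i+1}$ be the span of $\mu(A,\ldots,A,A_i)$. By
induction, $A_{i+1}\subseteq A_i$.

\begin{lemma}\label{two}
Let $A$ be ordered $p$-Engel. Then $A_p=0$, and $E_{i,j}=0$ whenever
$i+j>(p-1)(d-1)$.
\end{lemma}

\begin{proof}
There is just one spine of type $(p(d-1),0)$, and its values span $A_p$. This
proves the first claim.

If $i+j>(p-1)(d-1)$, then every spine of type $(i,j)$ has at least $p$
internal vertices. Group these spines according to the part that lies above
the lowest $p$ internal vertices. Within one group, the lower part ranges
over all spines of one type $(i',j')$, with $i'+j'=p(d-1)$. So each group sums
to zero.
\end{proof}

The identities do not force individual trees to vanish, so the proof that
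$w_n=0$ has to account for cancellation. The following example uses the
matrices behind Suttles' algebra \cite{suttles}, in the form given in
\cite{nu}.

\begin{example}
Let $d=2$, and let
\[N_1=\begin{pmatrix}0&1&0\\0&0&1\\0&0&0\end{pmatrix},\qquad
N_2=\begin{pmatrix}0&0&0\\-1&0&0\\0&1&0\end{pmatrix}.\]
On $A=Ke\oplus K^3$, set $em=N_1m$, $me=N_2m$, and $ee=mm'=0$ for all
$m,m'\in K^3$. A product of basis vectors is zero unless exactly one factor
lies in $K^3$, and in a spine, that factor must be a child of the lowest
internal vertex. As $(\alpha N_1+\beta N_2)^3=0$ identically in $\alpha$ and
$\beta$, it follows that $A$ is ordered $4$-Engel. However,
$N_1N_2=\mathrm{diag}(-1,1,0)$, so there are nonzero products of arbitrarily
many factors.
\end{example}

\section{The Proof of Weak Nilpotence}
We will read a word one letter at a time, and record what is left of $w$ after
each step. These remainders are the left quotients familiar from the theory of
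noncommutative series \cite{br}. The argument is also reminiscent of the link
between self-embedding and unbounded memory in context-free grammars
\cite{chomsky}.

\subsection{Forms and Their Quotients}
\begin{definition}
A {\em form} is a sequence $\phi=(\phi_r)_{r\geq 0}$, where $\phi_0\in A$ and
$\phi_r:A^r\rightarrow A$ is multilinear. It has {\em height at most $h$} if
$\phi_r=0$ for all $r>h$. Its {\em value} on a word $v$ is
\[\widehat{\phi}(v)=\sum_{r\geq 0}\phi_r(W_r(v)).\]
\end{definition}

If $|v|=n$, then $\widehat\phi(v)$ equals $\phi_n(v)$ plus terms that involve
only $\phi_0,\ldots,\phi_{n-1}$. So a form is determined by its values.

\begin{example}\label{iota}
Let $\iota_1$ be the identity map of $A$, and let $\iota_r=0$ for $r\neq 1$.
Then $\iota$ has height at most $1$, and $\widehat\iota=w$.
\end{example}

For a form $\phi$ and a letter $a$, define the form $\phi\cdot a$ by
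\begin{equation}\label{left}
(\phi\cdot a)_n(b_1,\ldots,b_n)=\sum_{j=0}^{n}
\phi_{n-j+1}\bigl(E_{0,j}(a;b_1,\ldots,b_j),b_{j+1},\ldots,b_n\bigr).
\end{equation}
Formula (\ref{cut}) with $u$ empty, followed by (\ref{concat}), shows that
\begin{align*}
\widehat\phi(av)&=\sum_{r\geq 1}\ \sum_{v=v'v''}
\phi_r\bigl(w(av'),W_{r-1}(v'')\bigr)\\
&=\sum_{r\geq 1}\ \sum_{j\geq 0}\ \sum_{v=v'v''}
\phi_r\bigl(E_{0,j}(a;W_j(v')),W_{r-1}(v'')\bigr)
=\widehat{\phi\cdot a}\,(v).
\end{align*}
For a word $u$, let $\phi\cdot u$ be obtained by applying the letters of $u$
in turn, from left to right. Then
\begin{equation}\label{shift}
\widehat{\phi\cdot u}\,(v)=\widehat\phi(uv).
\end{equation}

Our second operation fixes the last argument. For $c\in A$, let $\phi/c$ be the
form given by
\[(\phi/c)_r(b_1,\ldots,b_r)=\phi_{r+1}(b_1,\ldots,b_r,c).\]
If $\phi$ has height at most $h$, where $h\geq 1$, then $\phi/c$ has height at
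most $h-1$. We say that $\phi$ {\em ignores} $A_i$ if $\phi/c=0$ for all
$c\in A_i$. The two operations do not commute in general, but they do in the
following situation.

\begin{lemma}\label{commute}
Let $\phi$ ignore $A_{i+1}$. Then for every word $u$, the form $\phi\cdot u$
ignores $A_{i+1}$, and
\[(\phi\cdot u)/c=(\phi/c)\cdot u\qquad\mbox{for all }c\in A_i.\]
\end{lemma}

\begin{proof}
By induction, we may assume that $u$ is a single letter $a$. Evaluate
(\ref{left}) on the $n+1$ arguments $b_1,\ldots,b_n,c$. The terms with
$j\leq n$ add up to $((\phi/c)\cdot a)_n(b_1,\ldots,b_n)$. The remaining term is
\begin{equation}\label{extra}
\phi_1\bigl(E_{0,n+1}(a;b_1,\ldots,b_n,c)\bigr).
\end{equation}
In a spine of type $(0,n+1)$, the last leaf is the last child of the root. So
if $c\in A_i$, then the argument of $\phi_1$ in (\ref{extra}) lies in
$A_{i+1}$, and (\ref{extra}) is zero. This proves the displayed equality. For
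$c\in A_{i+1}$, that equality reads $(\phi\cdot a)/c=0$, which proves the
other claim.
\end{proof}

\subsection{Our Induction}
Let $n_0=1$ and $n_h=pn_{h-1}+1$, so that $n_h=1+p+\cdots+p^h$.

\begin{lemma}\label{induction}
Let $A_p=0$, and let $\phi$ be a form such that $\phi\cdot u$ has height at
most $h$ for every word $u$, including the empty word. Then $\phi\cdot u=0$
whenever $|u|\geq n_h$.
\end{lemma}

\begin{proof}
We use induction on $h$. If $h=0$, then $\phi\cdot a=0$ for every letter $a$,
since $\phi_0$ does not appear in (\ref{left}).

Now let $h\geq 1$. We claim that for $0\leq t\leq p$,
\begin{equation}\label{claim}
\phi\cdot u\mbox{ ignores }A_{p-t}\mbox{ whenever }|u|\geq tn_{h-1}.
\end{equation}
This holds for $t=0$ since $A_p=0$. Suppose that it holds for some $t<p$, and
let $|u|\geq(t+1)n_{h-1}$. Write $u=u'u''$ with $|u'|=tn_{h-1}$, and set
$\psi=\phi\cdot u'$. Then $\psi$ ignores $A_{p-t}$.

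Let $c\in A_{p-t-1}$. By Lemma \ref{commute}, for every word $v$ we have
\[(\psi/c)\cdot v=(\psi\cdot v)/c=(\phi\cdot u'v)/c,\]
and the last form has height at most $h-1$. So the induction hypothesis on $h$
applies to $\psi/c$. As $|u''|\geq n_{h-1}$, we get
\[(\phi\cdot u)/c=(\psi/c)\cdot u''=0.\]
This proves (\ref{claim}) for $t+1$.

For $t=p$, statement (\ref{claim}) says that $\phi\cdot u$ ignores all of $A$,
that is, it has height at most $0$, once $|u|\geq pn_{h-1}$. One more letter
then turns it into the zero form.
\end{proof}

We can now answer the question raised in the Introduction.

\begin{theorem}\label{main}
Let $p\geq 2$, and let $A$ be an ordered $p$-Engel $d$-ary algebra over a
commutative ring. Then $w_n=0$ for all $n\geq N(d,p)$, where
\[N(d,p)=1+p+p^2+\cdots+p^{(p-1)(d-1)}.\]
In particular, a $d$-ary algebra is weakly nilpotent if and only if it is
ordered $p$-Engel for some $p$.
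\end{theorem}

\begin{proof}
Let $h=(p-1)(d-1)$, and let $\iota$ be the form of Example \ref{iota}. It has
height at most $1\leq h$. Let $uz$ be a nonempty word with last letter $z$. By
(\ref{shift}), the value of $\iota\cdot uz$ on $v$ is $w(uzv)$. Since a form
is determined by its values, (\ref{cut}) implies that
\[(\iota\cdot uz)_j(b_1,\ldots,b_j)=
\sum_{i\geq 0}E_{i,j}\bigl(W_i(u);z;b_1,\ldots,b_j\bigr).\]
By Lemma \ref{two}, this is zero for $j>h$, and $A_p=0$. So Lemma
\ref{induction} applies to $\iota$. For every word $u$ of length at least
$n_h=N(d,p)$, it yields $w(u)=(\iota\cdot u)_0=0$.

The last statement follows from Proposition \ref{easy}, together with the
fact that $\mu=0$ in an ordered $1$-Engel algebra.
\end{proof}

Note that $N(d,p)<2p^{(p-1)(d-1)}$.

\section{Two Consequences}
\subsection{Ordered Shuffles}
Let $v_0,v_1,\ldots,v_p$ be a downward path in a tree. The vertices
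$v_0,\ldots,v_{p-1}$ and their children form a spine whose distinguished leaf
is $v_p$. Replace it by any spine of the same type, and reattach the same
$p(d-1)+1$ subtrees in the same left-to-right order. We call the set of all
trees obtained in this way an {\em ordered shuffle class of length $p$}.
Different spines yield different trees, since each reattached subtree occupies
the same interval of leaves in all of them.

\begin{corollary}\label{shuffles}
Let $p\geq 2$ and $n\geq N(d,p)$. Then the constant function $1$ on the set of
$d$-ary trees with $n$ leaves is a linear combination, with integer
coefficients, of indicator functions of ordered shuffle classes of length $p$.
\end{corollary}

\begin{proof}
Let $T$ be the free abelian group on all trees, and let $\mu$ join $d$ trees
under a new root. Let $I$ be the subgroup generated by the sums of the ordered
shuffle classes of length $p$. Joining the members of a class with $d-1$ fixed
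trees gives another class, so $I$ is an ideal. If $i+j=p(d-1)$, then the value
of $E_{i,j}$ on any sequence of trees is the sum of a class. So $T/I$ is an
ordered $p$-Engel algebra over $\mathbb Z$.

Apply Theorem \ref{main} to $n$ copies of the one-vertex tree. We find that
the sum of all trees with $n$ leaves lies in $I$. All members of a class have
the same number of leaves, so only classes of trees with $n$ leaves are
needed.
\end{proof}

\subsection{Free Associative Algebras}
Let $H=(H_1,\ldots,H_m)$ consist of homogeneous elements of degree $d$ of
$K\langle y_1,\ldots,y_m\rangle$. Let $\delta_1,\ldots,\delta_m$ be further
noncommuting variables, and let $DH(\delta)$ be the part of $H(y+\delta)$ that
is linear in $\delta$. The Jacobian matrix $JH$ of Dicks and Lewin \cite{dl}
is the matrix of the substitution $\delta\mapsto DH(\delta)$. So $(JH)^p=0$
means that the $p$th iterate of this substitution is zero.

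\begin{corollary}\label{free}
If $(JH)^p=0$, where $p\geq 2$, then $y\mapsto y-H(y)$ is an automorphism of
$K\langle y_1,\ldots,y_m\rangle$ whose inverse has degree less than $N(d,p)$.
\end{corollary}

\begin{proof}
Let $e_1,\ldots,e_m$ be the standard basis of $A=K^m$, and define $\mu$ by
\[H=\sum\mu(e_{\alpha_1},\ldots,e_{\alpha_d})\,
y_{\alpha_1}\cdots y_{\alpha_d}.\]
Each iteration of the substitution adds one internal vertex above the leaf that
carries $\delta$. So for $i+j=p(d-1)$, the coefficient of
$y_{\alpha_1}\cdots y_{\alpha_i}\delta_\gamma y_{\beta_1}\cdots y_{\beta_j}$
in the $p$th iterate is
$E_{i,j}(e_{\alpha_1},\ldots,e_{\alpha_i};e_\gamma;
e_{\beta_1},\ldots,e_{\beta_j})$.
Hence $A$ is ordered $p$-Engel. The formal inverse of our map is the power
series solution of $y=x+H(y)$, namely
\[\sum_{n\geq 1}\sum_{\alpha_1,\ldots,\alpha_n}
w_n(e_{\alpha_1},\ldots,e_{\alpha_n})\,x_{\alpha_1}\cdots x_{\alpha_n}.\]
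By Theorem \ref{main}, this is a polynomial of degree less than $N(d,p)$.
\end{proof}

\section{A Lower Bound for Commuting Variables}
In this section, $K$ is a field of characteristic zero, variables commute, and
$H$ is a homogeneous quadratic map. Write $x_i=y_i-H_i(y)$, so that the
differentials satisfy $dx=(I-JH)\,dy$.

\begin{definition}
The variable $y_i$ has {\em level at most $\ell$} if $dy_i=\sum_jP_{ij}\,dx_j$
for some polynomials $P_{ij}(y)$ of degree at most $\ell$.
\end{definition}

If all variables have level at most $p-1$, then $(JH)^p=0$. Indeed, the matrix
$P=(P_{ij})$ then satisfies $P(I-JH)=I$, so $P=\sum_{r\geq 0}(JH)^r$, and the
$r$th term of this sum is homogeneous of degree $r$.

Squaring a variable doubles its degree in $x$, and raises the bound on its
level by one. The following construction multiplies the degree by any
$k\geq 2$, and raises that bound by only two. It uses the fact that the
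derivatives of a critical value are simple, as does the Legendre transform
approach to the Jacobian problem \cite{meng}.

Let $z$ be a variable of level at most $\ell$. Adjoin the $k+3$ new variables
$v_0,\ldots,v_k,a,z'$. Call the new components of $x$ by the names
$\xi_0,\ldots,\xi_k,\alpha,\zeta$, and extend $H$ so that
\begin{equation}\label{gadget}
\begin{aligned}
v_0&=\xi_0,\qquad v_i=\xi_i+zv_{i-1}\quad(1\leq i\leq k),\\
a&=\alpha+\sum_{i=0}^{k-1}v_iv_{k-1-i},\qquad
z'=\zeta+\sum_{i=0}^{k}v_iv_{k-i}-za.
\end{aligned}
\end{equation}
The old equations are unchanged, so the old variables keep their levels. We have
$dv_0=d\xi_0$ and
\begin{equation}\label{dv}
dv_i-z\,dv_{i-1}=d\xi_i+v_{i-1}\,dz\qquad(1\leq i\leq k).
\end{equation}
Therefore, $v_i$ has level at most $\ell+i$, and $a$ has level at most
$\ell+k$. In the differential of $z'$, the $dv_i$ with $i\geq 1$ can be
eliminated by (\ref{dv}) in a single step:
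\begin{align*}
dz'&=d\zeta-z\,d\alpha-a\,dz+2v_k\,dv_0
+2\sum_{i=1}^{k}v_{k-i}\,(dv_i-z\,dv_{i-1})\\
&=d\zeta-z\,d\alpha+2\sum_{i=0}^{k}v_{k-i}\,d\xi_i
+\Bigl(2\sum_{i=1}^{k}v_{k-i}v_{i-1}-a\Bigr)dz.
\end{align*}
So $z'$ has level at most $\ell+2$.

If $z$ is a polynomial of degree $D$ in $x$, then (\ref{gadget}) expresses the
new variables as polynomials in $x$ as well. Set
$\xi_1=\cdots=\xi_k=\alpha=\zeta=0$. Then $v_i=z^i\xi_0$ and
$a=kz^{k-1}\xi_0^2$, so
\[z'=(k+1)z^k\xi_0^2-kz^k\xi_0^2=z^k\xi_0^2.\]
Hence $z'$ has degree at least $kD+2$ in $x$. It remains to iterate.

\begin{theorem}\label{lower}
Let $k\geq 2$, let $m\geq 1$, and let $p=2m+k-1$. Then there is a homogeneous
quadratic map $H$ in $1+m(k+3)$ commuting variables such that $(JH)^p=0$, and
the inverse of $y-H(y)$ is a polynomial of degree more than $k^m$. In
particular, as $p\rightarrow\infty$, the condition $(JH)^p=0$ allows inverses
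of degree at least $p^{p/2-o(p)}$.
\end{theorem}

\begin{proof}
Start with one variable $z$ and $H=0$. Then $z$ has level $0$ and degree $1$.
Apply (\ref{gadget}) $m$ times, always letting the latest $z'$ play the role
of $z$. In the $j$th step, we can take $\ell=2(j-1)$. So in the end, all
variables have level at most $2(m-1)+k=p-1$, and the last variable has degree
more than $k^m$.

For the second statement, given a large $p$, choose $k$ of the same parity as
$p+1$ so that $|k-p/\log p|\leq 1$, and set $m=(p+1-k)/2$. Then
$m\log k=(1/2-o(1))\,p\log p$.
\end{proof}

\begin{corollary}
If the subtree shuffling conjecture holds for binary trees, then the number of
leaves from which it holds for paths of length $p$ is at least
$p^{p/2-o(p)}$.
\end{corollary}

\begin{proof}
Let $H$ be as in Theorem \ref{lower}, and let $A$ be the commutative algebra
in which $yy=H(y)$. Write $L_a$ for multiplication by $a$. Polarizing
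$L_a^p=0$ gives $\sum_{\sigma}L_{a_{\sigma(1)}}\cdots L_{a_{\sigma(p)}}=0$,
where $\sigma$ ranges over all permutations. So the values $S(x,\ldots,x)$ add
up to zero over every shuffle class of length $p$. If the constant function on
trees with $n$ leaves is in the span of these classes, then
$w_n(x,\ldots,x)=0$. By Theorem \ref{lower}, this fails for some $n>k^m$.
\end{proof}

\section{Further Directions}
The main problem that remains is the generalized Jacobian conjecture for
commutative binary algebras. Our proof of Theorem \ref{main} needs the chain
$A_0\supseteq A_1\supseteq\cdots$ to reach zero. The commutative Engel identity
does not guarantee this, since there are simple commutative Engel algebras
\cite{nu}. In the other direction, the level in (\ref{gadget}) still grows at
every step. A construction that increases the degree while keeping all levels
bounded would refute the conjecture.

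The system $y_1=x_1$, $y_{i+1}=x_{i+1}+y_i^d$ in $p$ variables shows that the
inverse in Corollary \ref{free} can have degree $d^{p-1}$. Is the best bound in
Theorem \ref{main} exponential in $p$? Does Corollary \ref{free} extend to maps
that are not homogeneous, with a bound in terms of the degree of the map and
the degree of the inverse of its Jacobian matrix?

Finally, can the coefficients in Corollary \ref{shuffles} be replaced by
nonnegative real numbers when $n$ is large? This would give an ordered version
of the Markov chains sought in \cite{bisi}.

\begin{thebibliography}{99}
\bibitem{augat} M. Augat, The free Grothendieck theorem, arXiv:1712.03929.
\bibitem{bcw} H. Bass, E. Connell, D. Wright, The Jacobian conjecture:
reduction of degree and formal expansion of the inverse, {\em Bull. Amer.
Math. Soc.} {\bf 7} (1982), 287--330.
\bibitem{bbry} A. Belov, L. Bokut, L. Rowen, J.-T. Yu, The Jacobian
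Conjecture, together with Specht and Burnside-type problems, arXiv:1308.0674.
\bibitem{br} J. Berstel, C. Reutenauer, Noncommutative Rational Series with
Applications, Cambridge University Press, 2011.
\bibitem{bisi} E. Bisi, P. Dyszewski, N. Gantert, S. Johnston, J. Prochno,
D. Schmid, Random planar trees and the Jacobian conjecture, arXiv:2301.08221.
\bibitem{chomsky} N. Chomsky, On certain formal properties of grammars,
{\em Information and Control} {\bf 2} (1959), 137--167.
\bibitem{dl} W. Dicks, J. Lewin, A Jacobian conjecture for free associative
algebras, {\em Comm. Algebra} {\bf 10} (1982), 1285--1306.
\bibitem{dotsenko} V. Dotsenko, Nilpotence, weak nilpotence, and the nil
property in the nonassociative world: computations and conjectures,
arXiv:2306.11362.
\bibitem{gao} S. Gao, Counterexamples to the Jacobian conjecture in dimensions
greater than two, arXiv:2608.00222.
\bibitem{meng} G. Meng, Legendre transform, Hessian conjecture and tree
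formula, {\em Appl. Math. Lett.} {\bf 19} (2006), 503--510.
\bibitem{nu} A. Naurazbekova, U. Umirbaev, Quadratic homogeneous dependence
problem and simple commutative Engel algebras, arXiv:2612.39823.
\bibitem{pascoe} J. E. Pascoe, The inverse function theorem and the resolution
of the Jacobian conjecture in free analysis, arXiv:1303.6011.
\bibitem{piontkovski} D. Piontkovski, Multilinear nilalgebras and the Jacobian
theorem, arXiv:2510.02195.
\bibitem{pz} D. Piontkovski, F. Zitan, Bernstein algebras that are algebraic
and the Kurosh problem, arXiv:2204.01129.
\bibitem{schofield} A. H. Schofield, Representations of Rings over Skew
Fields, Cambridge University Press, 1985.
\bibitem{singer} D. Singer, On Catalan trees and the Jacobian conjecture,
{\em Electron. J. Combin.} {\bf 8} (2001), Research Paper 2.
\bibitem{suttles} D. Suttles, A counterexample to a conjecture of Albert,
{\em Notices Amer. Math. Soc.} {\bf 19} (1972), A-566.
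\bibitem{wang} S. S.-S. Wang, A Jacobian criterion for separability,
{\em J. Algebra} {\bf 65} (1980), 453--494.
\end{thebibliography}
\end{document}
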